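\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\HH{\mathcal{H}}
\def\Mbar{\bar{\mathcal{M}}_{g,n}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\title[Toric degeneration of $SL_3(\C)$ conformal blocks]{A short proof of the toric degeneration of $SL_3(\C)$ conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manon proved that the Cox ring of the moduli stack of quasi-parabolic $SL_3(\C)$ bundles on a marked curve has a toric degeneration for each trivalent graph of the same type as the curve. We give a short proof. The three-point algebra is computed from the first fundamental theorem of invariant theory and the degree function of one derivation. Copies of it are glued by Schur's lemma. No rule for tensor product or fusion multiplicities is used, and no earlier degeneration theorem.
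\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Put $G=SL_3(\C)$, and let $\mathcal{M}_{C,\vec p}$ be the stack of quasi-parabolic $G$-bundles on a smooth projective curve $C$ of genus $g$ with marked points $p_1,\ldots,p_n$. Its line bundles $\mathcal{L}(\vec\lambda,L)$ are indexed by $n$ weights and a level. Its Cox ring is the algebra of conformal blocks $V_{C,\vec p}$, which is defined more generally for stable curves. A trivalent graph $\Gamma$ determines an affine semigroup $CB_\Gamma^*$, recalled in Section \ref{state}. In Section \ref{glue} we prove the main theorem of \cite{M1}.

\begin{theorem}[Manon]\label{main}
Let $(C,\vec p)$ be a stable, for instance smooth, $n$-marked curve of genus $g$. For every connected trivalent graph $\Gamma$ with $n$ leaves and first Betti number $g$ there is a flat degeneration
\[
V_{C,\vec p}\Rightarrow \C[CB_\Gamma^*]
\]
which preserves the grading by $(\vec\lambda,L)$.
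\end{theorem}

Keeping only the multiples of one degree gives the following.

\begin{corollary}
The projective coordinate ring of an effective line bundle $\mathcal{L}(\vec\lambda,L)$ degenerates flatly to the algebra of the subsemigroup of $CB_\Gamma^*$ lying in degrees $(N\vec\lambda,NL)$, $N\geq0$.
\end{corollary}

As in \cite{M1,M2}, the arrow stands for a succession of flat families. Section \ref{single} is a supplement, not used for Theorem \ref{main}, which shows that a single family over a curve suffices.

The proof in \cite{M1} first reduces to the three-point algebra $V_{0,3}$ by the degeneration theorem of \cite{M2}, which compares multiplication with the factorization isomorphism. It then computes $V_{0,3}$ from the Berenstein--Zelevinsky rule, a previously constructed toric degeneration of the ring of triple tensor invariants, subduction bases, and a valuation defined by branching to $sl_2(\C)$. Fei \cite{Fe} has recently constructed toric degenerations for all $SL_N(\C)$ using theta bases and Laurent phenomenon algebras; he also glues by means of \cite{M2}. The dimensions of the components of $V_{0,3}$ are the fusion coefficients of \cite{BMW}, see also \cite{BSVW}.

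Our method needs none of these results. It rests on two observations. First, the standard monomials of a fixed weight in the eight classical invariants of three flags span the invariants of that weight, and they first occur at different levels. So they give a basis at every level, with no dimension count. Second, the gluing degeneration is obtained by taking top components inside a graded algebra, so it is automatically compatible with products. From the theory of conformal blocks we assume only two foundational facts, on which the earlier proofs also depend: the blocks form vector bundles on $\Mbar$, and on smooth curves they are the sections of the $\mathcal{L}(\vec\lambda,L)$.

Several ingredients are borrowed. The plan of passing through a nodal curve is from \cite{M2}. The generators of $V_{0,3}$, their relation, and the use of distinct levels to prove independence are from \cite{M1}. The operator $D$ of Section \ref{three} is the one in \cite[\S4]{Be}. Valuations defined by nilpotent derivations, the algebra $W$ of Section \ref{glue}, and the identities \eqref{framed} appear in Manon's later paper \cite[\S3.3, Theorem 1.4, \S7]{M3}. Lemma \ref{contract} is a form of Popov's horospherical contraction \cite{Po}. We prove what we use of these.

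\section{The semigroups $CB_3^*$ and $CB_\Gamma^*$}\label{state}

Dominant weights of $G$ are pairs $\lambda=(a,b)\in\Z_{\geq0}^2$, and the dual weight is $\lambda^*=(b,a)$. Take nine symbols $X,S,T$ and $P_{ij}$, where $i\neq j$ lie in $\{1,2,3\}$. Each has level $1$ and carries a weight in each of three positions. The symbol $S$ has $(1,0)$ in every position, $T$ has $(0,1)$ in every position, and $P_{ij}$ has $(1,0)$ in position $i$ and $(0,1)$ in position $j$. All other weights are zero. Set
\[
\Pi_+=P_{12}P_{23}P_{31},\qquad \Pi_-=P_{21}P_{32}P_{13}.
\]

Let $V(\Gamma)$ be the set of trivalent vertices of $\Gamma$, and $E$ the set of internal edges. Loops and multiple edges are allowed. Number the half-edges at each vertex by $1,2,3$. An assignment of a level to each vertex and a weight to each half-edge is \emph{matched} if all the levels are equal and the two halves of each internal edge have dual weights.

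\begin{definition}
The commutative monoid $CB_3^*$ is generated by the nine symbols, subject to $\Pi_+=\Pi_-$. The monoid $CB_\Gamma^*$ consists of the matched elements of $(CB_3^*)^{V(\Gamma)}$. It is graded by the weights on the leaves and the common level.
\end{definition}

\begin{remark}
This is the semigroup of lattice points in the dilates of the polytope of \cite{M1}. Indeed $CB_3^*$ is the image of $\Z_{\geq0}^9$ in $\Z^9/\Z\kappa$, where $\kappa$ is the exponent vector of $\Pi_+/\Pi_-$. It is saturated: as $\kappa$ has entries $0,\pm1$, if $u\in\Z^9$ and $u+c\kappa\geq0$ for a real $c$, then $u+\lfloor c\rfloor\kappa\geq0$.
\end{remark}

If $A$ is an algebra graded by three weights and a level, we write $A^{\Gamma}$ for the sum of the matched components of $A^{\otimes V(\Gamma)}$. Thus $\C[CB_\Gamma^*]=\C[CB_3^*]^\Gamma$.

Call a monomial $m$ in the eight symbols $S,T,P_{ij}$ \emph{standard} if $\Pi_-$ does not divide it. We write $|m|$ for its degree.

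\begin{lemma}\label{standard}
A standard monomial is determined by its three weights and its degree.
\end{lemma}

\begin{proof}
Let $s,t,p_{ij}$ be the differences between the exponents of two standard monomials with the same weights and degree, and put $p=\sum p_{ij}$. Equality of the weights says that
\[
s+p_{ij}+p_{ik}=0=t+p_{ji}+p_{ki}\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\]
Summing over $i$ gives $s=t=-p/3$. Equality of the degrees says $s+t+p=0$, so $s=t=0$. The equations now give $p_{12}=p_{23}=p_{31}=-p_{21}=-p_{32}=-p_{13}$. If this number were nonzero, $\Pi_-$ would divide one of the two monomials.
\end{proof}

In particular every element of $CB_3^*$ is uniquely of the form $X^km$ with $m$ standard.

\section{Algebras attached to $sl_3(\C)$ and to a curve}\label{alg}

This section fixes notation and states the results we quote. Let $\g=sl_3(\C)$, let $U\subset G$ be the upper unitriangular subgroup, and let $e=E_{13}\in\g$.

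\subsection{The flag algebra}
With $x$ a column vector and $y$ a row vector,
\[
R=\C[G/U]=\C[x,y]/(yx).
\]
This is a domain. Its part $R_\lambda$ of bidegree $\lambda$ is the dual of the irreducible representation $V(\lambda)$. We write $R_{\vec\lambda}=R_{\lambda_1}\otimes\cdots\otimes R_{\lambda_n}$. If $G$ acts rationally on an algebra $A$, evaluation at the base point of $G/U$ is an isomorphism of algebras
\begin{equation}\label{transfer}
(A\otimes R)^G\cong A^U.
\end{equation}
In degree $\lambda$ it is the identification of $\Hom_G(V(\lambda),A)$ with the highest weight vectors of weight $\lambda$ in $A$.

\subsection{The vacuum modules}
For $L\geq0$ let $\HH_L$ be the integrable vacuum module of level $L$ for the affine Lie algebra of $\g$, with vacuum vector $v_L$. In particular $\HH_0=\C$. Write the local parameter as $z^{-1}$. As a $\g[z]$-module, $\HH_L$ is generated by $v_L$ with defining relations
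\begin{equation}\label{vacuum}
\g\, v_L=0,\qquad (e\otimes z)^{L+1}v_L=0,
\end{equation}
see \cite[Corollary 10.4]{K} and \cite[\S\S1, 4]{Be}. By integrability, $\xi\otimes z^k$ acts locally nilpotently whenever $\xi$ is $G$-conjugate to $e$. There is a unique map of modules over the affine algebra
\[
\mu:\HH_{L+K}\to\HH_L\otimes\HH_K\qquad\text{with}\qquad \mu(v_{L+K})=v_L\otimes v_K.
\]

\subsection{Conformal blocks}
Let $(C,\vec p)$ be stable. Choose a finite set $Q$ of smooth unmarked points which meets every component, with local parameters at these points. The Lie algebra $\g(C\setminus Q)=\g\otimes\mathcal{O}(C\setminus Q)$ acts on $\HH_L^{\otimes Q}$ by Laurent expansion, and on $R^{\otimes n}$ by evaluation at the $p_i$. Set
\begin{equation}\label{blocks}
V_{C,\vec p}(\vec\lambda,L)=\Hom_{\g(C\setminus Q)}\big(\HH_L^{\otimes Q},R_{\vec\lambda}\big).
\end{equation}
The product of two such maps $\phi,\psi$ is $(\phi\otimes\psi)\circ\mu^{\otimes Q}$ followed by multiplication in $R^{\otimes n}$. The commutative algebra $V_{C,\vec p}$ is the sum of these spaces over $L\geq 0$ and $\vec\lambda\in\Delta_L^n$, where $\Delta_L$ is the set of dominant weights $(a,b)$ with $a+b\leq L$.

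\begin{known}[{\cite{TUY}; for this form see \cite[\S2]{Be}, \cite{Lo}, \cite[\S2]{Fa}}]\label{bundle}
Let $\vec\lambda\in\Delta_L^n$. The space \eqref{blocks} is independent of the local parameters. It is also independent of $Q$: if $Q$ is enlarged, inserting $v_L$ at the new points gives an isomorphism. Applied to families of stable curves, \eqref{blocks} defines a vector bundle of finite rank on $\Mbar$ with these spaces as fibers.
\end{known}

\begin{known}[{\cite{LS,Pa}; see also \cite[\S2]{M2}}]\label{cox}
For smooth $C$, uniformization by the affine Grassmannian identifies the Cox ring of $\mathcal{M}_{C,\vec p}$ with $V_{C,\vec p}$, and the sections of $\mathcal{L}(\vec\lambda,L)$ with $V_{C,\vec p}(\vec\lambda,L)$.
\end{known}

Formula \eqref{blocks} makes sense for all dominant weights, and in Propositions \ref{local} and \ref{global} we sum over all of them. This adds nothing. The generators of $CB_3^*$ have their weights in $\Delta_1$, so the propositions themselves show that the extra summands vanish for the curves they concern.

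\subsection{Filtrations}
Our filtrations $F_0\subset F_1\subset\cdots$ of an algebra $A$ are exhaustive and multiplicative, and the $F_k$ are graded by weights and level. The Rees algebra $\bigoplus F_kt^k$ is free over $\C[t]$, with fiber $A$ at $t\neq0$ and $\gr A$ at $t=0$. So a filtration gives a degeneration $A\Rightarrow\gr A$.

\section{The three-point algebra $V_{0,3}$}\label{three}

Mark $\mathbb{P}^1$ at distinct points $z_1,z_2,z_3\in\C$ and take $Q=\{\infty\}$, so that the Lie algebra in \eqref{blocks} is $\g[z]$. The element $e\otimes z$ acts on $R^{\otimes3}$ as the locally nilpotent derivation
\[
D=z_1e^{(1)}+z_2e^{(2)}+z_3e^{(3)}.
\]
For $f\in R^{\otimes3}$ let $\delta(f)$ be the degree in $u$ of the polynomial $\exp(uD)f$. As $\exp(uD)$ is a ring homomorphism into the domain $R^{\otimes3}[u]$, we have $\delta(ff')=\delta(f)+\delta(f')$. By \eqref{vacuum}, sending a block $\phi$ of level $L$ to $\phi(v_L)\tau^L$ identifies $V_{0,3}$ with a subalgebra of $R^{\otimes 3}[\tau]$:
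\begin{equation}\label{rees}
V_{0,3}=\bigoplus_{L\geq0}\big\{f\in(R^{\otimes3})^G:\ \delta(f)\leq L\big\}\,\tau^L.
\end{equation}
We filter $V_{0,3}$ by giving $f\tau^L$ the degree $\delta(f)$.

\begin{proposition}\label{local}
There is an isomorphism $\gr V_{0,3}\cong\C[CB_3^*]$ which preserves the three weights and the level.
\end{proposition}

\begin{proof}
By the first fundamental theorem for $SL_3(\C)$ \cite{We}, the invariants of three vectors $x_i$ and three covectors $y_j$ are generated by the pairings $y_jx_i$ and the two determinants. Since $G$ is reductive, their images generate $(R^{\otimes3})^G$. As $y_ix_i=0$, this leaves eight generators,
\[
S=\det(x_1,x_2,x_3),\qquad T=\det(y_1,y_2,y_3),\qquad P_{ij}=\pm\, y_jx_i\quad(i\neq j),
\]
where we take the plus sign exactly for $ij=12,23,31$. They are nonzero and have the weights of Section \ref{state}. The matrix $(y_jx_i)$ has zero diagonal, so taking its determinant gives
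\begin{equation}\label{relation}
ST=\Pi_+-\Pi_-.
\end{equation}
Using this to eliminate $\Pi_-$, we see that the standard monomials span $(R^{\otimes3})^G$.

Next we check that $\delta=1$ on each generator. The map $\exp(uD)$ is the substitution
\[
x_i\mapsto(1-uz_ie)x_i,\qquad y_i\mapsto y_i(1+uz_ie).
\]
It changes only the first coordinate of each $x_i$ and the last coordinate of each $y_i$, so $\delta(S),\delta(T)\leq1$. Since $e^2=0$, also $\delta(P_{ij})\leq1$. An invariant with $\delta=0$ is the image of $v_0$ under a $\g[z]$-map from the trivial module $\HH_0$. It is then killed by $\g^3$, hence constant. So $\delta=1$ on the generators, and $\delta(m)=|m|$ for every monomial $m$.

By Lemma \ref{standard}, the standard monomials of a fixed weight have distinct values of $\delta$. A nontrivial linear combination of them is therefore nonzero, and its $\delta$ is the largest $|m|$ that occurs. By \eqref{rees}, the elements $m\tau^L$ with $m$ standard and $|m|\leq L$ form a basis of $V_{0,3}$, and their classes form a basis of $\gr V_{0,3}$.

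Send $X,S,T,P_{ij}$ to the classes of $\tau,S\tau,T\tau,P_{ij}\tau$. Since $\delta(ST)=2<3$, relation \eqref{relation} shows that this defines a homomorphism $\C[CB_3^*]\to\gr V_{0,3}$. It takes the basis $\{X^km\}$ to the basis just found.
\end{proof}

\section{The algebra $V_{C,\vec p}$}\label{glue}

Take a copy of $(\mathbb{P}^1,z_1,z_2,z_3)$ for each vertex in $V(\Gamma)$, and glue the marked points in pairs as the internal edges prescribe. The result is a stable $n$-marked curve $C_\Gamma$ of genus $g$. We compute its algebra $V_{C_\Gamma}$ with the help of the following lemma.

\begin{lemma}\label{contract}
Let $H$ be a connected semisimple group with maximal unipotent subgroup $N$, and let $H\times H$ act rationally on a commutative algebra $A$. The algebra $A^H$ of invariants of the diagonal has a filtration such that $\gr A^H$ is isomorphic to the sum of the weight spaces of $A^{N\times N}$ with weights of the form $(\alpha,\alpha^*)$. The construction respects any $(H\times H)$-stable grading of $A$.
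\end{lemma}

\begin{proof}
Let $h$ be the sum of the positive coroots, acting through the first factor. Its eigenvalues grade the algebra $A$. Filter $A^H$ by the highest degree that occurs in an element. Then $\gr A^H$ is the subalgebra of $A$ spanned by the top components of the elements of $A^H$.

Write $A=\bigoplus V(\alpha)\otimes V(\beta)^*\otimes M_{\alpha\beta}$, with multiplicity spaces $M_{\alpha\beta}$. By Schur's lemma $A^H=\bigoplus \mathrm{id}_\alpha\otimes M_{\alpha\alpha}$. Here $\mathrm{id}_\alpha=\sum b\otimes b^*$, summed over a weight basis of $V(\alpha)$. Its top component is $b_\alpha\otimes b_\alpha^*$, of degree $\alpha(h)\geq0$, where $b_\alpha$ is the highest weight vector. Different summands cannot cancel, so
\[
\gr A^H=\bigoplus_\alpha b_\alpha\otimes b_\alpha^*\otimes M_{\alpha\alpha}.
\]
Now $b_\alpha^*$ is a lowest weight vector of $V(\alpha)^*=V(\alpha^*)$. A representative of the longest Weyl group element, acting through the second factor, is thus an automorphism of $A$ which carries this subalgebra onto the one in the statement.
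\end{proof}

\begin{proposition}\label{global}
The algebra $V_{C_\Gamma}$ has a filtration with $\gr V_{C_\Gamma}\cong (V_{0,3})^\Gamma$.
\end{proposition}

\begin{proof}
Let $\mathfrak{k}$ be the kernel of the surjection $\g[z]\to\g^3$ given by evaluation at $z_1,z_2,z_3$, and put $W_L=(\HH_L/\mathfrak{k}\HH_L)^*$. This space is finite dimensional by the usual argument (compare \cite{So}): the conjugates of $e$ span $\g$, so $\g[z]/\mathfrak{k}$ has a finite basis acting locally nilpotently on the cyclic module $\HH_L/\mathfrak{k}\HH_L$, and the Poincar\'e--Birkhoff--Witt theorem applies. Hence $W=\bigoplus_LW_L$, with the product dual to $\mu$, is an algebra with a rational action of $G^3$. Likewise
\[
W_\Gamma=\bigoplus_L W_L^{\otimes V(\Gamma)}
\]
is an algebra with a rational action of one copy of $G$ for each half-edge at a trivalent vertex.

Let $Q$ consist of the points $\infty$ on the components of $C_\Gamma$. A function on $C_\Gamma\setminus Q$ is a tuple of polynomials whose values agree at glued points. So $\g(C_\Gamma\setminus Q)$ contains the ideal $\mathfrak{k}^{V(\Gamma)}$, which acts trivially on $R^{\otimes n}$. The quotient is $\g^E\oplus\g^n$, where the factor of an internal edge is diagonal in the factors of its two halves. In \eqref{blocks}, take invariants first under the ideal and then under the quotient. With \eqref{transfer} this gives
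\begin{equation}\label{framed}
V_{C_\Gamma}=(W_\Gamma\otimes R^{\otimes n})^{G^E\times G^n}=W_\Gamma^{\,G^E\times U^n},
\qquad\text{and in particular}\qquad V_{0,3}=W^{U^3}.
\end{equation}
Apply Lemma \ref{contract} with $H=G^E$ and $A=W_\Gamma^{\,U^n}$, the two copies of $H$ acting at the two halves of the internal edges. Then $A^H=V_{C_\Gamma}$. Moreover $A^{N\times N}=\bigoplus_L(W_L^{U^3})^{\otimes V(\Gamma)}$ is the part of $V_{0,3}^{\otimes V(\Gamma)}$ in which all levels are equal. Its components of weight $(\alpha,\alpha^*)$ are exactly the matched ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The product of blocks is built from $\mu$ and the product of $R$, neither of which involves the curve. It commutes with changes of local parameter, by the uniqueness of $\mu$, and with insertion of vacuum vectors. So the sum of the vector bundles of Theorem \ref{bundle} is a flat sheaf of algebras on $\Mbar$. This stack is irreducible \cite{DM,Kn}, and $V_{C,\vec p}$ and $V_{C_\Gamma}$ are two of the fibers. Propositions \ref{global} and \ref{local} now give
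\begin{equation}\label{chain}
V_{C,\vec p}\ \Rightarrow\ V_{C_\Gamma}\ \Rightarrow\ (V_{0,3})^\Gamma\ \Rightarrow\ (\gr V_{0,3})^\Gamma=\C[CB_\Gamma^*].
\end{equation}
For the last arrow we use the tensor product filtration on $V_{0,3}^{\otimes V(\Gamma)}$. It is compatible with all the weights and levels, so $\gr$ commutes with taking the matched components. Every step preserves the leaf weights and the level. For smooth $C$, the first algebra is the Cox ring by Theorem \ref{cox}.
\end{proof}

\section{A single flat family}\label{single}

We finish by merging the three steps of \eqref{chain}, using the familiar device of letting one parameter vanish much faster than another. In this section a \emph{family} is a sheaf of algebras on a smooth irreducible curve, graded by $(\vec\lambda,L)$, whose graded pieces are vector bundles of finite rank.

\begin{theorem}\label{one}
Under the hypotheses of Theorem \ref{main}, there is a family which has both $V_{C,\vec p}$ and $\C[CB_\Gamma^*]$ as fibers.
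\end{theorem}

\begin{lemma}\label{merge}
Let $A$ be the fiber of a family at a point $o$, and suppose $A$ is filtered with $\gr A$ finitely generated. After a finite base change totally ramified over $o$, the family can be modified at that point alone so that its fiber there becomes $\gr A$.
\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be the local ring at $o$, with uniformizer $q$, and let $\mathcal{A}$ be the stalk of the family. Choose finitely many homogeneous $f_i\in\mathcal{A}$ whose images in $A$ have filtration degrees $w_i$ and have classes generating $\gr A$. Give the $i$-th variable the weight $w_i$. By induction on $k$, each element of $F_kA$ is a polynomial of weight at most $k$ in these images. By Nakayama's lemma in each graded piece, the $f_i$ generate $\mathcal{A}$ over $\mathcal{O}$.

Choose finitely many defining relations $r_j$ of $\gr A$, with $r_j$ of pure weight $c_j$. In $\mathcal{A}$ we have
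\[
r_j(f)=l_j(f)+q\,h_j(f),
\]
where $l_j$ is a complex polynomial of weight less than $c_j$ and $h_j$ is a polynomial over $\mathcal{O}$. Take a positive integer $d$ larger than the weight of every monomial of every $h_j$. Make the base change $q=t^d$, and let $\mathcal{O}'$ be the new local ring.

Replace the stalk by its $\mathcal{O}'$-subalgebra $\mathcal{A}'$ generated by the $f_i'=t^{w_i}f_i$. Each graded piece of $\mathcal{A}'$ is free of the same rank as before, so we obtain a family with the same fibers at all other points. Multiplying the identity above by $t^{c_j}$ gives $r_j(f')\in t\mathcal{A}'$. Hence $\gr A$ surjects onto $\mathcal{A}'/t\mathcal{A}'$. The graded pieces have equal finite dimensions, so this is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Chow's lemma \cite{DM}, an irreducible projective variety surjects onto $\Mbar$. Any two of its points lie on an irreducible curve. Normalizing such a curve, we get a family with fibers $V_{C,\vec p}$ and $V_{C_\Gamma}$ at two distinct points. The algebras $(V_{0,3})^\Gamma$ and $\C[CB_3^*]^\Gamma$ are finitely generated, being rings of torus invariants in finitely generated algebras. Apply Lemma \ref{merge} twice at the second point, once for each filtration in \eqref{chain}.
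\end{proof}

\end{document}
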